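\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{A translation invariant H\"ormander multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded function $m$ on $\rd$, let $\omega_n(m)$ be the largest oscillation, modulo polynomials, that $m$ has on $n$ disjoint balls of a common radius. We prove that if $\omega_n(m)=O(n^{-a})$, then $m$ is a Fourier multiplier of $L^p$ for $1<p<\infty$ with $|1/p-1/2|<a$, and is of weak type $(1,1)$ if $a>1/2$. The hypothesis has no distinguished point and allows infinitely many singularities. With its extension to $L^p(\ell^q)$ and Triebel-Lizorkin spaces, the theorem contains the Sobolev and Lorentz-Sobolev forms of H\"ormander's theorem and the theorem of Coifman, Rubio de Francia, and Semmes. It is sharp, logarithms included: for $1<p<2$, the condition $\omega_n(m)=O(n^{1/2-1/p}(\log n)^{-b})$ implies $L^p$-boundedness if and only if $b>1/p$. For weak type $(p,p)$ we obtain a necessary and sufficient condition on regular majorants of $\omega_n(m)$.
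\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\wh f(\xi):=\int_{\rd}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ for the Fourier transform and $f^\vee$ for its inverse. Every $m\in L^\infty(\rd)$ defines an operator $T_mf:=(m\wh f)^\vee$ on $L^2(\rd)$. Since the work of Mikhlin \cite{Mi} and H\"ormander \cite{Ho}, a basic problem has been to find the least regularity of $m$ that makes $T_m$ bounded on $L^p(\rd)$. Let $\phi$ be the Littlewood-Paley function of Section \ref{prelim} and let $\|g\|_{L^r_s}:=\|(I-\Delta)^{s/2}g\|_{L^r}$.

\begin{known}\label{thmA}
Let $1<p<\infty$ and $|d/p-d/2|<s<d$. Then $T_m$ is bounded on $L^p(\rd)$ if
\begin{equation}\label{sobolev}
\sup_{k\in\zz}\big\|m(2^k\cdot)\wh\phi\big\|_{L^r_s}<\infty\quad\text{for some } r>d/s,
\end{equation}
or, more generally, if
\begin{equation}\label{lorentz}
\sup_{k\in\zz}\big\|(I-\Delta)^{s/2}\big(m(2^k\cdot)\wh\phi\big)\big\|_{L^{d/s,1}}<\infty.
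\end{equation}
\end{known}

The first statement is due to Calder\'on and Torchinsky \cite{CT} and Grafakos, He, Honz\'ik, and Nguyen \cite{GHHN}, and the second to Grafakos and Slav\'ikov\'a \cite{GS}. The theorem fails for $s=|d/p-d/2|$ by Slav\'ikov\'a \cite{Sl}, and the Lorentz indices are optimal by Grafakos and Park \cite{GP}. Limiting results under Besov conditions go back to Seeger \cite{Se}.

Improving a theorem of Triebel \cite{Tr}, Park \cite{Pa} extended the first statement to sequences of band-limited functions. He treats all positive exponents; we quote the reflexive case.

\begin{known}\label{thmB}
Let $1<p,q<\infty$, $\max(|d/p-d/2|,|d/q-d/2|)<s<d$, and $r>d/s$. If each $\wh{f_k}$ is supported in $\{|\xi|\le 2^k\}$, then
\[
\big\|\{T_{m_k}f_k\}_{k\in\zz}\big\|_{L^p(\ell^q)}\lesssim\sup_{k\in\zz}\|m_k(2^k\cdot)\|_{L^r_s}\big\|\{f_k\}_{k\in\zz}\big\|_{L^p(\ell^q)}.
\]
\end{known}

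On the line there is a second kind of criterion, which began with Marcinkiewicz and Hirschman \cite{Hi}. The following form is due to Coifman, Rubio de Francia, and Semmes \cite{CRS}.

\begin{known}\label{thmC}
Let $d=1$, $1<p<\infty$, $1\le\rho<\infty$, and $|1/p-1/2|<1/\rho$. If $m$ is bounded and has uniformly bounded $\rho$-variation on the intervals $\pm[2^k,2^{k+1}]$, then $T_m$ is bounded on $L^p(\mathbb R)$.
\end{known}

See Xu \cite{Xu} for a version in $\rd$ with mixed differences on rectangles, and \cite{DLV} for recent operator-valued results.

Although Theorem \ref{thmA} is optimal in its own scale of spaces, it forces $m$ to be continuous away from the origin, while the norm of $T_m$ does not change when $m$ is translated. In this paper we give a single, weaker condition that lies behind both Theorems \ref{thmA} and \ref{thmC}. For an open ball $B$ and $n\in\mathbb N$ put
\[
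\osc(m,B):=\min_{\deg P<d}\|m-P\|_{L^\infty(B)},\qquad
\omega_n(m):=\sup_{B_1,\dots,B_n}\ \min_{1\le i\le n}\osc(m,B_i).
\]
Here $P$ is a polynomial, and the supremum is over all families of $n$ pairwise disjoint balls \emph{of equal radius}. The sequence $\omega_n(m)$ is nonincreasing, and it is invariant under translations, rotations, and dilations of $m$. For $a>0$ and $1\le u\le\infty$ let
\[
\|\lambda\|_{a,u}:=\Big(\sum_{n=1}^\infty (n^a\lambda_n)^u\frac1n\Big)^{1/u},\qquad
\OO^a_u[m]:=\|m\|_{L^\infty}+\big\|\{\omega_n(m)\}_n\big\|_{a,u},
\]
where $\|\lambda\|_{a,\infty}:=\sup_nn^a\lambda_n$.

\begin{theorem}\label{main1}
Let $1<p<2$ and $\theta=1/p-1/2$.
\begin{enumerate}
\item If $1\le u<p$, then $\|T_m\|_{L^p\to L^p}=\|T_m\|_{L^{p'}\to L^{p'}}\lesssim\OO^\theta_u[m]$.
\item $\|T_m\|_{L^p\to L^{p,\infty}}\lesssim\OO^\theta_{p'}[m]$.
\item $\|T_m\|_{L^1\to L^{1,\infty}}\lesssim\OO^{1/2}_1[m]$.
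\end{enumerate}
\end{theorem}

For a sequence $\mm=\{m_k\}_{k\in\zz}$ we define $\OO^a_u[\mm]$ in the same way, using $\sup_k\|m_k\|_{L^\infty}$ and $\omega_n(\mm):=\sup_k\omega_n(m_k)$. Let
\[
\kappa(p,q):=\max\big(|1/p-1/2|,\ |1/q-1/2|,\ |1/p-1/q|\big).
\]

\begin{theorem}\label{main2}
Let $1<p,q<\infty$. The inequality
\begin{equation}\label{vector}
\big\|\{T_{m_k}f_k\}_{k\in\zz}\big\|_{L^p(\ell^q)}\lesssim\OO^a_u[\mm]\,\big\|\{f_k\}_{k\in\zz}\big\|_{L^p(\ell^q)}
\end{equation}
holds, with no condition on the supports of the $\wh{f_k}$, in each of the following cases:
\begin{enumerate}
\item $a>\kappa(p,q)$ and $u=\infty$;
\item $p\ne2$, $q$ lies in the closed interval between $p$ and $2$, $a=\kappa(p,q)$, and $1\le u<\min(p,p')$.
\end{enumerate}
\end{theorem}

Taking $f_k=2^{\alpha k}(\phi_{k-1}+\phi_k+\phi_{k+1})\ast f$, we get a dyadically localized statement.

\begin{corollary}\label{coro}
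Let $p,q,a,u$ be as in Theorem \ref{main2} and let $\alpha\in\mathbb R$. If $\OO^a_u[\{m\wh{\phi_k}\}_{k}]<\infty$, then $T_m$ is bounded on $\dot F^{\alpha,q}_p(\rd)$. In particular, when $q=2$ it is bounded on $L^p(\rd)$.
\end{corollary}

The next proposition compares our hypothesis with the earlier ones.

\begin{proposition}\label{compare}
Let $0<s<d$.
\begin{enumerate}
\item Condition \eqref{sobolev} implies $\omega_n(m)\lesssim n^{-s/d}$.
\item Condition \eqref{lorentz} implies $\sup_k\omega_n(m\wh{\phi_k})\lesssim n^{-s/d}$.
\item The hypothesis of Theorem \ref{thmC} implies $\sup_k\omega_n(m\wh{\phi_k})\lesssim n^{-1/\rho}$.
\item Let $\mu$ have compact support in the open unit ball and satisfy $|\partial^\alpha\mu(\xi)|\lesssim|\xi|^{-|\alpha|}$ for $|\alpha|\le d$. Let $B(\xi_i,\delta_i)$, $i\in\mathbb N$, be arbitrary disjoint balls, and let $|c_i|\le i^{-a}$ with $0<a<1$. Then $m=\sum_ic_i\,\mu((\cdot-\xi_i)/\delta_i)$ satisfies $\omega_n(m)\lesssim n^{-a}$.
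\end{enumerate}
\end{proposition}

Thus Theorems \ref{thmA} and \ref{thmC} are special cases, as is H\"ormander's weak type $(1,1)$ estimate. If $\mu(\xi)=\sin(\log|\xi|)$ near $0$, the multiplier in (4) can have infinitely many oscillatory discontinuities, and then neither theorem applies to it. Theorem \ref{main2} also contains Theorem \ref{thmB} when $p$ and $q$ are on the same side of $2$ (see the Appendix). When they are on opposite sides, our larger class requires the term $|1/p-1/q|$, by part (3) of the next result.

\begin{theorem}\label{negative}
Let $\lambda=\{\lambda_n\}$ be positive and nonincreasing, with $n\lambda_n$ nondecreasing. Let $\mathcal X_\lambda$ be the set of $m\in L^\infty(\rd)$ with $\omega_n(m)\le\lambda_n$ for all $n$.
\begin{enumerate}
\item Let $1<p<2$ and $\theta=1/p-1/2$. If $T_m$ is bounded on $L^p$ for every $m\in\mathcal X_\lambda$, then $\|\lambda\|_{\theta,p}<\infty$.
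\item For the same $p$, the operator $T_m$ is of weak type $(p,p)$ for every $m\in\mathcal X_\lambda$ if and only if $\|\lambda\|_{\theta,p'}<\infty$.
\item If $1<p,q<\infty$ and $0<a<\kappa(p,q)$, then \eqref{vector} with $u=\infty$ fails.
\end{enumerate}
\end{theorem}

For $\lambda_n\approx n^{-\theta}(\log(n+1))^{-b}$ we therefore have strong type exactly when $b>1/p$, and weak type exactly when $b>1/p'$. We do not know whether Theorem \ref{main1}(1) holds for $u=p$. Exponents $p<1$ or $q\le1$ are not considered here.

The proofs have three steps. First, $m$ is expanded in symbols that satisfy Mikhlin's condition with $|\xi|$ replaced by a Lipschitz function $\varrho$ with $|\{\varrho<\delta\}|\le N\delta^d$. Second, such symbols are shown to have norm $O(N^{|1/p-1/2|})$ on $L^p$. Third, the pieces are summed. The triangle inequality gives only $u=1$. To reach all $u<p$ we prove an abstract summation principle, based on the fact that the parameters $N$ add, up to a constant factor, when two symbols are multiplied.

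Several ingredients have known sources. Local polynomial approximation is used as in Brudnyi \cite{Br}, and sums of oscillations over intervals of equal length appear in the averaged moduli of Sendov and Popov \cite{SP}. Calder\'on-Zygmund theory with constant $\sqrt N$ for a fixed set of $N$ frequencies is due to Nazarov, Oberlin, and Thiele \cite{NOT} and Bernicot \cite{Be}. In our second step the frequencies may change with the scale, and moment conditions are replaced by a smoothing in the manner of \cite{DM}. Lemma \ref{sharp} adapts an estimate of Rubio de Francia \cite{RdF}. The summation principle refines Bourgain's interpolation argument \cite{Bo} by an energy increment of the kind used in regularity lemmas.\\

{\bf Basic setting:} All constants are independent of the number of indices $k$, so we assume that only finitely many occur. For $\ff=\{f_k\}$ we write $T_\mm\ff:=\{T_{m_k}f_k\}$ and $|\ff|:=(\sum_k|f_k|^2)^{1/2}$, and $\|\ff\|_r$ is the $L^r$ norm of $|\ff|$.\\

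Section \ref{prelim} collects standard tools. The three steps above occupy Sections \ref{decsec}, \ref{keysec}, and \ref{sumsec}. Theorems \ref{main1}, \ref{main2}, and \ref{negative} are proved in the last three sections, and Proposition \ref{compare} in the Appendix.\\

{\bf Notations:} $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $d$ and on fixed data such as exponents and cutoff functions. The conjugate exponent of $p$ is $p'$. For a ball or cube $B$, its concentric dilate is $tB$. We set $M:=d+1$.

\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Let $\phi$ be a Schwartz function with $\wh\phi$ supported in $\{1/2\le|\xi|\le2\}$, such that the functions $\phi_k:=2^{kd}\phi(2^k\cdot)$ satisfy $\sum_k\wh{\phi_k}=1$ off the origin. The Triebel-Lizorkin norm is $\|f\|_{\dot F^{\alpha,q}_p}:=\|\{2^{\alpha k}\phi_k\ast f\}_k\|_{L^p(\ell^q)}$, and $\dot F^{0,2}_p=L^p$ for $1<p<\infty$. If $f^*$ is the decreasing rearrangement of $|f|$, then $\|f\|_{L^{p,v}}\approx\|\{2^{\beta/p}f^*(2^\beta)\}_{\beta\in\zz}\|_{\ell^v}$. For $1<p<\infty$ the dual of $L^{p',1}$ is $L^{p,\infty}$.

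\subsection{Maximal inequalities}
Let $\MM$ be the Hardy-Littlewood maximal operator, $\MM_rf:=(\MM|f|^r)^{1/r}$, and let $f^\sharp$ be the sharp maximal function. By Fefferman and Stein \cite{FS},
\begin{equation}\label{fs}
\|\{\MM_rf_k\}\|_{L^p(\ell^q)}\lesssim\|\{f_k\}\|_{L^p(\ell^q)},\qquad r<p,q<\infty.
\end{equation}
The weak type $(1,1)$ of $\MM$ gives Kolmogorov's inequality
\begin{equation}\label{kolm}
\int_\Omega\MM_2w\lesssim|\Omega|^{1/2}\|w\|_2.
\end{equation}
By Lerner \cite{Le}, for $F\in L^2$ and locally integrable $h$,
\begin{equation}\label{lerner}
\int_{\rd}|F||h|\lesssim\int_{\rd}F^\sharp\,\MM h.
\end{equation}

\subsection{Gauges and Whitney systems}
Let $N\ge1$. A \emph{gauge of width $N$} is a $1$-Lipschitz function $\varrho:\rd\to[0,\infty)$ such that
\[
|\{\xi:\varrho(\xi)<\delta\}|\le N\delta^d\qquad\text{for all }\delta>0.
\]
Its zero set is null. Choose a maximal family of points $\xi_i\in\{\varrho>0\}$ for which the balls $B(\xi_i,\varrho(\xi_i)/100)$ are disjoint. Put $\delta_i:=\varrho(\xi_i)/10$ and $B_i:=B(\xi_i,\delta_i)$. The Lipschitz condition gives the usual properties:
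\begin{itemize}
\item the balls $\frac12B_i$ cover $\{\varrho>0\}$, and the balls $2B_i$ have bounded overlap;
\item $8\delta_i\le\varrho\le12\delta_i$ on $2B_i$;
\item if $B_i\cap B_l\ne\emptyset$, then $\delta_l\approx\delta_i$ and $B_l\subset5B_i$.
\end{itemize}
Hence there are nonnegative $\psi_i\in C_c^\infty(B_i)$ with $\sum_i\psi_i=1$ on $\{\varrho>0\}$ and $|\partial^\alpha\psi_i|\lesssim_\alpha\delta_i^{-|\alpha|}$. We call these data a \emph{Whitney system} for $\varrho$. Comparing volumes, we have
\begin{equation}\label{count}
\#\{i:t\le\delta_i<2t\}\lesssim N\qquad\text{for all }t>0.
\end{equation}

\section{Decomposition of multipliers}\label{decsec}

Let $\cS(N)$ be the set of functions $\sigma$ for which there is a gauge $\varrho$ of width $N$ such that $\sigma$ is of class $C^M$ on $\{\varrho>0\}$ and
\[
|\partial^\alpha\sigma(\xi)|\le\varrho(\xi)^{-|\alpha|},\qquad|\alpha|\le M.
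\]
Leibniz's rule, with the gauge $\frac12\min(\varrho,\varrho')$, gives
\begin{equation}\label{algebra}
\cS(N)\cdot\cS(N')\subset\cS\big(2^d(N+N')\big).
\end{equation}
We abbreviate $\cS_j:=\cS(4^d2^j)$. The gauge $|\xi|$ shows that $1\in\cS_0$.

\begin{lemma}\label{decomp}
Let $w_{-1}\ge w_0\ge w_1\ge\cdots$ tend to $0$. Suppose that $\|m\|_{L^\infty}\le w_{-1}$ and $\omega_{2^j}(m)\le w_j$ for $j\ge0$. Then there are $\sigma_j\in\cS_j$ such that
\[
m=C_d\sum_{j=0}^\infty w_{j-1}\sigma_j\qquad\text{in }L^\infty(\rd).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ define
\[
\rho_j(\xi):=\sup\{t>0:\osc(m,B(\xi,t))\le w_j\},\qquad\varrho_j(\xi):=\min(\rho_j(\xi),|\xi|),
\]
with $\sup\emptyset=0$. Since the oscillation increases with the ball, $\varrho_j$ is $1$-Lipschitz. Also $\varrho_{j+1}\le\varrho_j$. If $\rho_j(\xi)<\delta$, then $\osc(m,B(\xi,\delta))>\omega_{2^j}(m)$. So a $2\delta$-separated subset of $\{\rho_j<\delta\}$ has fewer than $2^j$ points. Consequently $\{\varrho_j<\delta\}$ is covered by $2^j$ balls of radius $2\delta$, and $\varrho_j$ is a gauge of width $4^d2^j$.

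Take a Whitney system for $\varrho_j$. As $5\delta_i<\rho_j(\xi_i)$, there are polynomials $P_i$ of degree less than $d$ with $\|m-P_i\|_{L^\infty(5B_i)}\le w_j$. Then $h_j:=\sum_i\psi_iP_i$ satisfies $\|m-h_j\|_{L^\infty}\le w_j$. If $B_l$ meets $B_i$, then $|P_l-P_i|\le2w_j$ on $B_l$, and so $|\partial^\alpha(P_l-P_i)|\lesssim w_j\delta_l^{-|\alpha|}$ there. On $B_i$ we have $h_j=P_i+\sum_l\psi_l(P_l-P_i)$. Therefore
\[
|\partial^\alpha h_j|\lesssim w_j\varrho_j^{-|\alpha|},\qquad d\le|\alpha|\le M.
\]
Put $h_{-1}:=0$ and $g_j:=h_j-h_{j-1}$. On $\{\varrho_j>0\}$ the function $g_j$ is smooth, and $|\partial^\alpha g_j|\lesssim w_{j-1}\varrho_j^{-|\alpha|}$ for $\alpha=0$ and for $d\le|\alpha|\le M$. The interpolation inequality for derivatives on $B(\xi,\varrho_j(\xi)/2)$ gives the same bound for $0<|\alpha|<d$. Finally $m=\sum_jg_j$.
\end{proof}

We apply the lemma to every $m_k$ with $w_{-1}=\sup_k\|m_k\|_{L^\infty}$ and $w_j=\omega_{2^j}(\mm)$. If $\OO^a_u[\mm]<\infty$, this gives sequences $\boldsymbol\sigma_j$ with entries in $\cS_j$ such that
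\begin{equation}\label{expansion}
T_\mm=C_d\sum_{j=0}^\infty w_{j-1}T_{\boldsymbol\sigma_j},\qquad\big\|\{2^{ja}w_{j-1}\}_{j\ge0}\big\|_{\ell^u}\lesssim\OO^a_u[\mm].
\end{equation}
The series converges in the operator norm on $L^2(\ell^2)$.

\section{The Key Lemma}\label{keysec}

\begin{lemma}\label{key}
Let $\ff\in L^1(\ell^2)\cap L^2(\ell^2)$ and $\alpha>0$. There is a set $\Omega^*$ with $|\Omega^*|\lesssim\|\ff\|_1/\alpha$ that has the following property. For every $N\ge1$ and every $\boldsymbol\sigma=\{\sigma_k\}\subset\cS(N)$, one can write $T_{\boldsymbol\sigma}\ff=\mathbf u+\mathbf v$ with
\[
\|\mathbf u\|_2^2\lesssim N\alpha\|\ff\|_1,\qquad\int_{\rd\setminus\Omega^*}|\mathbf v|\lesssim\sqrt N\|\ff\|_1.
\]
\end{lemma}

\begin{proof}
Let $\{Q\}$ be the maximal dyadic cubes on which the mean of $|\ff|$ exceeds $\alpha$. Put $\Omega:=\bigcup Q$, $\Omega^*:=\bigcup3Q$, and $\ff_Q:=\ff\chi_Q$. Then $|\Omega|\le\|\ff\|_1/\alpha$, $\|\ff_Q\|_1\lesssim\alpha|Q|$, and $|\ff|\le\alpha$ a.e.\ off $\Omega$.

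Say that $\boldsymbol\tau=\{\tau_k\}$ has \emph{scale $s$} if each $\tau_k$ vanishes outside a set of measure $O(Ns^d)$ and $|\partial^\gamma\tau_k|\lesssim s^{-|\gamma|}$ for $|\gamma|\le M$. By Plancherel's identity, $\|(1+s|\cdot|)^M\tau_k^\vee\|_2\lesssim\sqrt Ns^{d/2}$ for all $k$. Minkowski's integral inequality then yields
\begin{equation}\label{kernel}
\big\|(1+s\dist(\cdot,Q))^M\,T_{\boldsymbol\tau}\ff_Q\big\|_2\lesssim\sqrt Ns^{d/2}\|\ff_Q\|_1.
\end{equation}
Take a Whitney system $\{\delta_{k,i},\psi_{k,i}\}_i$ for the gauge $\varrho_k$ of $\sigma_k$, and define
\[
\eta^s_k:=1-\sum_{i:\,\delta_{k,i}\ge s}\psi_{k,i},\qquad\tau_k^s:=\sigma_k\sum_{i:\,s\le\delta_{k,i}<2s}\psi_{k,i}.
\]
Both functions vanish where $\varrho_k\ge24s$, and both $\boldsymbol\eta^s$ and $\boldsymbol\tau^s$ have scale $s$. For a cube $Q$ of side length $1/t$ let
\[
\mathbf h_Q:=T_{\boldsymbol\eta^t}\ff_Q,\qquad\mathbf v_Q:=T_{\boldsymbol\sigma}(\ff_Q-\mathbf h_Q)=\sum_{\nu=0}^\infty T_{\boldsymbol\tau^{2^\nu t}}\ff_Q.
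\]
By \eqref{kernel} and the Cauchy-Schwarz inequality,
\[
\int_{\rd\setminus3Q}|\mathbf v_Q|\lesssim\sum_{\nu=0}^\infty\sqrt N(2^\nu t)^{d/2}\,2^{-\nu M}t^{-d/2}\|\ff_Q\|_1\lesssim\sqrt N\|\ff_Q\|_1.
\]
In the same way, for $w\in L^2$,
\[
\int|\mathbf h_Q||w|\lesssim\sqrt N\alpha|Q|^{1/2}\Big(\int\frac{|w(x)|^2\,dx}{(1+t\dist(x,Q))^{2M}}\Big)^{1/2}\lesssim\sqrt N\alpha\int_Q\MM_2w.
\]
Summing over $Q$ and using \eqref{kolm}, we get $\|\sum_Q|\mathbf h_Q|\|_2^2\lesssim N\alpha^2|\Omega|$. The lemma follows with $\mathbf u:=T_{\boldsymbol\sigma}(\ff\chi_{\rd\setminus\Omega}+\sum_Q\mathbf h_Q)$ and $\mathbf v:=\sum_Q\mathbf v_Q$.
\end{proof}

Choosing $\alpha=t/\sqrt N$, we obtain $|\{|T_{\boldsymbol\sigma}\ff|>t\}|\lesssim\sqrt N\|\ff\|_1/t$. Since $T_{\boldsymbol\sigma}$ is a contraction on $L^2(\ell^2)$, the Marcinkiewicz interpolation theorem gives
\begin{equation}\label{Lr}
\|T_{\boldsymbol\sigma}\ff\|_r\lesssim_rN^{1/r-1/2}\|\ff\|_r,\qquad1<r\le2,\quad\boldsymbol\sigma\subset\cS(N).
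\end{equation}

\section{A summation principle}\label{sumsec}

In this section $L^r$ stands for $L^r(\rd;H)$, where $H$ is a Hilbert space. Let $\cA_0\subset\cA_1\subset\cdots$ be sets of contractions on $L^2$, each closed under taking adjoints, with $I\in\cA_0$. We assume that for some $c\in\mathbb N$
\begin{align}
&\cA_k\cA_k\subset\cA_{k+c},\label{H1}\\
&\|S\|_{L^r\to L^r}\le C_r2^{k(1/r-1/2)}\quad\text{for }S\in\cA_k\text{ and }1<r<2.\label{H2}
\end{align}
By \eqref{algebra} and \eqref{Lr}, the sets $\cA_k=\{T_{\boldsymbol\sigma}:\boldsymbol\sigma\subset\cS_k\}$ have these properties with $c=d+1$.

\begin{proposition}\label{summation}
Let $1<p<2$, $\theta=1/p-1/2$, and $1\le u<p$. Let $T=\sum_na_n2^{-n\theta}T_n$ be a finite sum with $T_n\in\cA_n$. Then
\[
\|T\|_{L^p\to L^p}\lesssim\|a\|_{\ell^u},\qquad\|T\|_{L^p\to L^{p,\infty}}\lesssim\|a\|_{\ell^{p'}}.
\]
\end{proposition}

\subsection{A two-parameter family of convex sets}
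Fix $1<r<p$ and put $\epsilon:=1/r-1/2$, so that $\theta<\epsilon<1/2$. For integers $\beta\le\gamma$, let $\cC_{\beta,\gamma}$ be the closed absolutely convex hull in $L^2$ of
\[
\big\{Sh:\ k\ge\gamma-\beta,\ S\in\cA_k,\ h\in L^2,\ \|h\|_r\le2^{\epsilon(\gamma-k)}\big\}.
\]
These sets have the following properties.
\begin{enumerate}
\item[(a)] $\cC_{\beta+1,\gamma+1}=2^\epsilon\cC_{\beta,\gamma}$.
\item[(b)] $\cC_{\beta,\gamma}$ increases with $\beta$ and with $\gamma$.
\item[(c)] If $S\in\cA_n$ and $n\le\gamma-\beta$, then $S\cC_{\beta,\gamma}\subset2^{c\epsilon}\cC_{\beta,\gamma}$.
\item[(d)] If $h\in L^2$ and $\|h\|_r\le2^{\epsilon\beta}$, then $h\in\cC_{\beta,\gamma}$.
\item[(e)] If $h\in\cC_{\beta,\gamma}$, then $\|h\|_r\le C_r2^{\epsilon\gamma}$.
\end{enumerate}
Property (a) and the monotonicity in $\beta$ are immediate. For the monotonicity in $\gamma$ replace $k$ by $k+1$. For (c) use \eqref{H1} and replace $k$ by $k+c$. For (d) take $S=I$ and $k=\gamma-\beta$. Property (e) follows from \eqref{H2} and Fatou's lemma.

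Let $\pi_{\beta,\gamma}h$ be the point of $\cC_{\beta,\gamma}$ nearest to $h$ in $L^2$, and put $\Delta_{\beta,\gamma}(h):=\|h-\pi_{\beta,\gamma}h\|_2^2$. We have $\operatorname{Re}\langle h-\pi_{\beta,\gamma}h,v-\pi_{\beta,\gamma}h\rangle\le0$ for $v\in\cC_{\beta,\gamma}$. Suppose $\|h\|_2\le1$. Taking $v=0$, we see that $\pi_{\beta,\gamma}h$ and $h-\pi_{\beta,\gamma}h$ have norm at most $1$. It follows that
\begin{equation}\label{polar}
|\langle h-\pi_{\beta,\gamma}h,v\rangle|\le1\qquad\text{for }v\in\cC_{\beta,\gamma}.
\end{equation}
If $\beta\le\beta'$ and $\gamma\le\gamma'$, the same variational inequality for $\cC_{\beta',\gamma'}$, with $v=\pi_{\beta,\gamma}h$, gives
\begin{equation}\label{pyth}
\|\pi_{\beta',\gamma'}h-\pi_{\beta,\gamma}h\|_2^2\le\Delta_{\beta,\gamma}(h)-\Delta_{\beta',\gamma'}(h).
\end{equation}

The next lemma says that $\langle Sf,g\rangle$ can be large only if the energy of $f$ drops in the $\gamma$ direction or the energy of $g$ drops in the $\beta$ direction.

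\begin{lemma}\label{corner}
Let $\beta\le\gamma$, $S\in\cA_{\gamma-\beta}$, $K\in\mathbb N$, and $B\ge1$. Suppose that $\|f\|_2,\|g\|_2\le1$, $\|f\|_r\le2^{\epsilon\beta}$, and $\|g\|_{r'}\le B2^{-\epsilon\gamma}$. Define $x,y\ge0$ by
\begin{align*}
x^2&:=\Delta_{\beta-K,\gamma-K}(f)-\Delta_{\beta-K,\gamma+2K}(f),\\
y^2&:=\Delta_{\beta-2K,\gamma+K}(g)-\Delta_{\beta+K,\gamma+K}(g).
\end{align*}
Then $|\langle Sf,g\rangle|\lesssim x+y+B2^{-\epsilon K}$.
\end{lemma}

\begin{proof}
Put
\begin{align*}
f'&:=\pi_{\beta-K,\gamma-K}f,&f''&:=f-\pi_{\beta-K,\gamma+2K}f,\\
g'&:=\pi_{\beta-2K,\gamma+K}g,&g''&:=g-\pi_{\beta+K,\gamma+K}g.
\end{align*}
These four functions have $L^2$ norm at most $1$. By \eqref{pyth}, $\|f-f'-f''\|_2\le x$ and $\|g-g'-g''\|_2\le y$. In $\langle Sf,g\rangle$ we replace $f$ by $f'+f''$. In $\langle Sf'',g\rangle$ we then replace $g$ by $g'+g''$, and in $\langle Sf'',g''\rangle$ we replace $f''$ by $f-f'$. With an error of at most $2x+y$, this turns $\langle Sf,g\rangle$ into
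\[
\langle Sf',g\rangle+\langle S(f-f'),g''\rangle+\langle f'',S^*g'\rangle.
\]
By (a) and (c), $Sf'\in2^{c\epsilon}2^{-\epsilon K}\cC_{\beta,\gamma}$. So the first term is $O(B2^{-\epsilon K})$ by (e). By (c) and (d), $S(f-f')\in2^{c\epsilon+1}\cC_{\beta,\gamma}$, and $\cC_{\beta,\gamma}=2^{-\epsilon K}\cC_{\beta+K,\gamma+K}$. So the second term is $O(2^{-\epsilon K})$ by \eqref{polar}. Finally,
\[
S^*g'\in2^{c\epsilon}\cC_{\beta-2K,\gamma+K}=2^{c\epsilon}2^{-\epsilon K}\cC_{\beta-K,\gamma+2K},
\]
and the third term is $O(2^{-\epsilon K})$ by \eqref{polar}.
\end{proof}

\subsection{Proof of Proposition \ref{summation}}
Let $f$ and $g$ be simple functions. Put $e_\beta:=2^{\beta/p}f^*(2^{\beta-1})$ and $b_\gamma:=2^{\gamma/p'}g^*(2^{\gamma-1})$. Restrict $f$ to the sets $\{f^*(2^\beta)<|f|\le f^*(2^{\beta-1})\}$, and do the same for $g$. This gives finite sums
\[
f=\sum_{\beta\in\zz}e_\beta2^{-\theta\beta}f_\beta,\qquad g=\sum_{\gamma\in\zz}b_\gamma2^{\theta\gamma}g_\gamma,
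\]
in which $f_\beta$ and $g_\beta$ are bounded by $2^{-\beta/2}$ and supported in sets of measure at most $2^\beta$. In particular $\|f_\beta\|_2,\|g_\gamma\|_2\le1$, $\|f_\beta\|_r\le2^{\epsilon\beta}$, and $\|g_\gamma\|_{r'}\le2^{-\epsilon\gamma}$. By \eqref{H2},
\begin{equation}\label{trivial}
c_j(\beta,n):=|\langle T_nf_\beta,g_{\beta+n+j}\rangle|\lesssim\mu_j:=\min(1,2^{-\epsilon j}).
\end{equation}
Moreover,
\begin{equation}\label{tn}
t_n:=2^{-n\theta}|\langle T_nf,g\rangle|\le\sum_{j\in\zz}2^{\theta j}\sum_{\beta\in\zz}e_\beta\,b_{\beta+n+j}\,c_j(\beta,n).
\end{equation}
Since $\sum_j2^{\theta j}\mu_j<\infty$, Young's inequality gives $\sum_n|a_n|t_n\lesssim\|a\|_{\ell^{p'}}\|e\|_{\ell^p}\|b\|_{\ell^1}$. As $\|e\|_{\ell^p}\approx\|f\|_p$ and $\|b\|_{\ell^1}\approx\|g\|_{L^{p',1}}$, this is the weak type bound.

For the strong type bound assume $\|e\|_{\ell^p}=\|b\|_{\ell^{p'}}=1$. We claim that for every $\zeta>0$ and every set $A$ of $D\ge2$ indices,
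\begin{equation}\label{claim}
\sum_{n\in A}t_n\lesssim_\zeta D^{1/p+\zeta}.
\end{equation}
Granting this, the $D$th largest of the $t_n$ is $O(D^{-1/p'+\zeta})$. Since $u'>p'$, a small $\zeta$ gives $\|t\|_{\ell^{u'}}\lesssim1$, and H\"older's inequality finishes the proof.

To prove \eqref{claim}, let $J:=\lceil\log_2D/\min(\theta,\epsilon-\theta)\rceil$ and $K:=3J$. By \eqref{trivial}, the terms of \eqref{tn} with $|j|>J$ contribute at most $CD\sum_{|j|>J}2^{\theta j}\mu_j\lesssim1$.

Fix $j$ with $|j|\le J$. Apply Lemma \ref{corner} to $T_n$, $f_\beta$, and $g_{\gamma+j}$, with $\gamma=\beta+n$ and $B=2^{\epsilon J}$. For fixed $\beta$, the numbers $x^2$ are increments of step $3K$ of a monotone function of $\gamma$ with values in $[0,1]$. So their sum is at most $3K$. The same holds for the numbers $y^2$ when $\gamma$ is fixed. By \eqref{trivial} we may also truncate $x$ and $y$ at $\mu_j$. We obtain
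\[
c_j(\beta,n)\lesssim x(\beta,n)+y(\beta+n,n)+2^{-2\epsilon J},
\]
where, because $1-2/p'=2\theta$,
\[
\sup_\beta\|x(\beta,\cdot)\|_{\ell^{p'}},\ \ \sup_\gamma\|y(\gamma,\cdot)\|_{\ell^{p'}}\le\Lambda_j:=(3K)^{1/p'}\mu_j^{2\theta}.
\]
The terms $2^{-2\epsilon J}$ contribute at most $CD2^{\theta J}2^{-2\epsilon J}\lesssim1$ in total. By H\"older's inequality and the triangle inequality in $\ell^{p'/p}$,
\[
\sum_\beta e_\beta\sum_{n\in A}x(\beta,n)b_{\beta+n+j}\le\Lambda_j\Big\|\Big(\sum_{n\in A}b_{\,\cdot\,+n+j}^p\Big)^{1/p}\Big\|_{\ell^{p'}}\le\Lambda_jD^{1/p}.
\]
Similarly,
\[
\sum_\gamma b_{\gamma+j}\sum_{n\in A}y(\gamma,n)e_{\gamma-n}\le\Lambda_j\Big(\sum_\gamma\sum_{n\in A}e_{\gamma-n}^p\Big)^{1/p}=\Lambda_jD^{1/p}.
\]
Therefore
\[
\sum_{n\in A}t_n\lesssim1+D^{1/p}\sum_{|j|\le J}2^{\theta j}\Lambda_j\lesssim J^2\,2^{\theta(1-2\epsilon)J}D^{1/p}.
\]
As $r\to1$ we have $\theta(1-2\epsilon)/\min(\theta,\epsilon-\theta)\to0$. Choosing $r$ close enough to $1$ proves \eqref{claim}.\qed

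\section{Proof of Theorem \ref{main1}}

We use \eqref{expansion} for the single multiplier $m$. Parts (1) and (2) follow from Proposition \ref{summation}, applied to the partial sums with $a_j=2^{j\theta}w_{j-1}$. The norms on $L^p$ and $L^{p'}$ agree by duality and reflection.

For (3) let $W:=\sum_j2^{j/2}w_{j-1}\lesssim\OO^{1/2}_1[m]$. Given $f\in L^1\cap L^2$ and $t>0$, apply Lemma \ref{key} with $\alpha=t/W$ to every term of \eqref{expansion}. The set $\Omega^*$ is the same for all terms. Hence $T_mf=u+v$ with $\|u\|_2^2\lesssim W^2\alpha\|f\|_1$ and $\int_{\rd\setminus\Omega^*}|v|\lesssim W\|f\|_1$. By Chebyshev's inequality,
\[
|\{|T_mf|>t\}|\lesssim\Big(\frac1\alpha+\frac{W^2\alpha}{t^2}+\frac Wt\Big)\|f\|_1=\frac{3W}t\|f\|_1.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{main2}}

\subsection{The limiting case}
By duality we may assume $p\le q\le2$. For $q=2$, the estimate follows from \eqref{expansion} and Proposition \ref{summation} with $H=\ell^2$. For $q=p$ it follows from Theorem \ref{main1}(1), applied to each $m_k$. Complex interpolation gives the intermediate values of $q$. This proves case (2).

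\subsection{The case $a>\kappa(p,q)$}
We need a square function estimate.

\begin{lemma}\label{sharp}
Fix a Whitney system for a gauge of width $N$. For finitely many $i$, let $\varphi_i\in C_c^M(2B_i)$ satisfy $|\partial^\alpha\varphi_i|\lesssim\delta_i^{-|\alpha|}$ for $|\alpha|\le M$. Put $Gf:=(\sum_i|T_{\varphi_i}f|^2)^{1/2}$. Then for $1<r\le2$ and bounded, compactly supported $f$,
\[
(Gf)^\sharp\lesssim N^{1/r-1/2}\MM_rf.
\]
\end{lemma}

\begin{proof}
Every sum $\sum_i\pm\varphi_i$ lies in $C\cS(N)$. So \eqref{Lr} and Khintchine's inequality give $\|Gf\|_r\lesssim N^{1/r-1/2}\|f\|_r$. We have $Gf=|Uf|$, where
\[
U_if(x):=\int k_i(x,y)f(y)dy,\qquad k_i(x,y):=\int\varphi_i(\xi)e^{2\pi i\langle\xi-\xi_i,x\rangle}e^{-2\pi i\langle\xi,y\rangle}d\xi.
\]
Let $Q$ be a cube of side length $1/t$, which we may center at $0$, and let $z\in Q$. Put $Q^*:=B(0,2\sqrt d/t)$ and $A_\nu:=2^{\nu+1}Q^*\setminus2^\nu Q^*$ for $\nu\ge0$. By the $L^r$ bound, the mean of $|U(f\chi_{Q^*})|$ over $Q$ is $O(N^{1/r-1/2}\MM_rf(z))$. It remains to prove the same bound for $|Uf(x)-Uf(0)|$, $x\in Q$, when $f$ vanishes on $Q^*$.

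Let $\|b\|_{\ell^2}\le1$. For $\mu\in\zz$ put $I_\mu:=\{i:2^\mu t\le\delta_i<2^{\mu+1}t\}$ and
\[
E_\mu(y):=\sum_{i\in I_\mu}b_i\big(k_i(x,y)-k_i(0,y)\big).
\]
By \eqref{count}, $\|b\|_{\ell^r(I_\mu)}\lesssim N^{1/r-1/2}$. We claim that
\begin{equation}\label{far}
\|E_\mu\|_{L^{r'}(A_\nu)}\lesssim N^{1/r-1/2}(2^\mu t)^{d/r}\min(1,2^\mu)\min(1,2^{-(\mu+\nu)M}).
\end{equation}
If $\mu\le0$, then $E_\mu$ is the Fourier transform of $\sum_{i\in I_\mu}b_i\varphi_i(\xi)(e^{2\pi i\langle\xi-\xi_i,x\rangle}-1)$. The derivatives of order $l\le M$ of this function have $L^r$ norm $O(N^{1/r-1/2}2^\mu(2^\mu t)^{d/r-l})$. The Hausdorff-Young inequality with $l=0$ and $l=M$ gives \eqref{far}. If $\mu>0$, we treat the two terms of $E_\mu$ separately. The first is the Fourier transform of $\sum_{i\in I_\mu}b_ie^{-2\pi i\langle\xi_i,x\rangle}\varphi_i$ at $y-x$, and the second is the case $x=0$. Since $|y-x|\approx|y|$ on $A_\nu$, the same argument applies without the factor $2^\mu$.

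Now $\|f\|_{L^r(A_\nu)}\lesssim(2^\nu/t)^{d/r}\MM_rf(z)$, and
\[
\sum_{\mu\in\zz}\sum_{\nu\ge0}\min(1,2^\mu)\,2^{(\mu+\nu)d/r}\min(1,2^{-(\mu+\nu)M})<\infty
\]
because $M>d/r$. We conclude by H\"older's inequality, taking the supremum over $b$.
\end{proof}

Let $G_k$ be square functions as in Lemma \ref{sharp}, each with its own gauge of width $N$. Let $1<r\le2$ and $r<\min(p,q)$. By \eqref{lerner} and the lemma,
\[
\int\sum_kG_kf_k\,|h_k|\lesssim N^{1/r-1/2}\int\sum_k\MM_rf_k\,\MM h_k.
\]
Hence \eqref{fs} and duality give
\begin{equation}\label{Gvector}
\|\{G_kf_k\}\|_{L^p(\ell^q)}\lesssim N^{1/r-1/2}\|\{f_k\}\|_{L^p(\ell^q)}.
\end{equation}
By monotone convergence this also holds for infinite families $\{\varphi_i\}$.

Let $\sigma\in\cS(N)$. Choose real $\wt\psi_i\in C_c^\infty(2B_i)$ equal to $1$ on $B_i$, with $|\partial^\alpha\wt\psi_i|\lesssim\delta_i^{-|\alpha|}$. Then
\[
|\langle T_\sigma f,g\rangle|=\Big|\sum_i\langle T_{\sigma\psi_i}f,T_{\wt\psi_i}g\rangle\Big|\le\int Gf\cdot\wt Gg,
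\]
where $G$ and $\wt G$ are the square functions of $\{\sigma\psi_i\}$ and $\{\wt\psi_i\}$. Apply this to each entry of $\boldsymbol\sigma\subset\cS(N)$, and use \eqref{Gvector} on $L^p(\ell^q)$ and on $L^{p'}(\ell^{q'})$. Since
\[
\max(1/p,1/q,1/2)+\max(1/p',1/q',1/2)-1=\kappa(p,q),
\]
the norm of $T_{\boldsymbol\sigma}$ on $L^p(\ell^q)$ is $O(N^{\kappa(p,q)+\zeta})$ for every $\zeta>0$. Taking $\zeta<a-\kappa(p,q)$ and summing \eqref{expansion} proves case (1).\qed

\section{Proof of Theorem \ref{negative}}

The sufficiency in (2) is Theorem \ref{main1}(2). For the other statements we use Rudin-Shapiro polynomials \cite{Ru}, as in the classical proof that Bernstein's theorem on absolute convergence is sharp.

\subsection{Construction of examples}
Let $P_0=\wt P_0=1$, $P_{j+1}=P_j+z^{2^j}\wt P_j$, and $\wt P_{j+1}=P_j-z^{2^j}\wt P_j$. Then $P_j=\sum_{0\le l<2^j}\varepsilon_lz^l$ with $\varepsilon_l=\pm1$, and $|P_j|^2+|\wt P_j|^2=2^{j+1}$ for $|z|=1$. For $l\in\zz^d$ with nonnegative entries put $\varepsilon(l):=\varepsilon_{l_1}\cdots\varepsilon_{l_d}$. Define
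\[
\Gamma_j:=\zz^d\cap[2^j,2^{j+1})^d,\qquad R_j(\xi):=2^{-jd/2}\sum_{l\in\Gamma_j}\varepsilon(l)e^{2\pi i\langle l,\xi\rangle}.
\]
Then $|R_j|\le2^{d/2}$, and $|\partial^\alpha R_j|\lesssim2^{j|\alpha|}$ by Bernstein's inequality.

Choose $\Phi\in C_c^\infty(\rd)$ with $\sum_{l\in\zz^d}\Phi(\cdot+l)=1$. Then $\Phi^\vee(0)=1$ and $\Phi^\vee$ vanishes on $\zz^d\setminus\{0\}$. Let $\Psi$ be a Schwartz function with $\wh\Psi=1$ near the support of $\Phi$. If $F$ is scalar or $\ell^q$-valued and has its spectrum in the support of $\Phi$, then $F=F\ast\Psi$, so
\begin{equation}\label{sampling}
\sum_{v\in\zz^d}\|F(v)\|^s\lesssim\int\|F(x)\|^sdx,\qquad1\le s<\infty.
\end{equation}
If $n$ disjoint balls of radius $\delta$ all meet the support of $\Phi$, then $\min(1,\delta^d)\lesssim1/n$. Taylor's formula therefore gives, for summable $\{c_j\}$,
\begin{equation}\label{omegaex}
\omega_n\Big(\Phi\sum_jc_jR_j\Big)\lesssim\sum_j|c_j|\min(1,2^{jd}/n).
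\end{equation}

Now let $u\in\{p,p'\}$ and suppose $\|\lambda\|_{\theta,u}=\infty$. Replacing $\lambda_n$ by $\min(\lambda_n,n^{-\theta})$ preserves this and both monotonicity assumptions, so we may assume $\lambda_n\to0$. The function $\Lambda(t):=\inf_n\lambda_n(1+nt)$ is concave and nondecreasing, tends to $0$ at $0$, and satisfies $\lambda_n\le\Lambda(1/n)\le2\lambda_n$. Its piecewise linear interpolant on $(0,1]$ with nodes $2^{-jd}$ has the form $\sum_{j\ge0}c_j\min(1,2^{jd}t)$ with $c_j\ge0$. Thus
\[
\sum_{j\ge0}c_j\min(1,2^{jd}/n)\approx\lambda_n.
\]
Take $n=2^{id}$ here and apply Young's inequality. Since $0<\theta<1$, we find
\begin{equation}\label{diverge}
\sum_{j\ge0}(2^{jd\theta}c_j)^u=\infty.
\end{equation}
For $\eta\in\ell^\infty$ let $m_\eta:=\Phi\sum_j\eta_jc_jR_j$. By \eqref{omegaex}, a nonzero multiple of $m_\eta$ belongs to $\mathcal X_\lambda$.

\subsection{Proof of (1)}
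Take $u=p$ and $\eta_j=1$. The function $T_{m_\eta}\Psi=m_\eta^\vee$ has modulus $c_j2^{-jd/2}$ on $-\Gamma_j$. By \eqref{sampling} and \eqref{diverge}, it is not in $L^p$.

\subsection{Proof of (2)}
Take $u=p'$ and suppose that every $T_{m_\eta}$ is of weak type $(p,p)$. By duality and reflection, $T_{m_\eta}$ maps $L^{p',1}$ to $L^{p'}$. By the closed graph theorem its norm is $O(\|\eta\|_{\ell^\infty})$. Let
\[
g_J:=\sum_{l\in\zz^d\cap[0,2^J)^d}\varepsilon(l)\Psi(\cdot-l),\qquad\text{so that}\quad\|g_J\|_{L^{p',1}}\lesssim2^{Jd/p'}.
\]
For $j<J$, split the coefficients of $P_J$ into consecutive blocks of length $2^{j+1}$. Each block is that of $\pm P_{j+1}$ or $\pm\wt P_{j+1}$, so its second half is that of $\pm\wt P_j$. Hence for $v\in2^{j+1}\zz^d\cap[0,2^J)^d$,
\[
|T_{\Phi R_j}g_J(v)|=2^{-jd/2}\Big|\sum_{l\in\Gamma_j}\varepsilon(l)\varepsilon(v+l)\Big|=2^{jd/2}.
\]
Average over independent signs $\eta_j=\pm1$. Since $p'>2$, \eqref{sampling} gives
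\[
2^{Jd}\gtrsim\mathbb E\sum_{v\in\zz^d}|T_{m_\eta}g_J(v)|^{p'}\ge\sum_{j<J}\sum_{v\in\zz^d}|c_jT_{\Phi R_j}g_J(v)|^{p'}\gtrsim2^{Jd}\sum_{j<J}(2^{jd\theta}c_j)^{p'}.
\]
For large $J$ this contradicts \eqref{diverge}.

\subsection{Proof of (3)}
Let $N=2^{jd}$ with $j\ge1$, and index sequences by $l\in\Gamma_j$. Suppose each $m_l$ is $\Phi R_j$ or $\Phi e^{2\pi i\langle l,\cdot\rangle}$. As in \eqref{omegaex}, $\omega_n(\mm)\lesssim\min(1,N/n)$, so $\OO^a_\infty[\mm]\lesssim N^a$. We bound the norm of $T_\mm$ on $L^p(\ell^q)$ from below using \eqref{sampling}.
\begin{itemize}
\item The single multiplier $\Phi R_j$, applied to $\Psi$, gives $N^{1/p-1/2}$.
\item The choice $m_l=\Phi e^{2\pi i\langle l,\cdot\rangle}$ and $f_l=\Psi$ gives $N^{1/p-1/q}$.
\item The choice $m_l=\Phi R_j$ and $f_l=\Psi(\cdot-l)$ gives $N^{1/q-1/2}$. Indeed, the input has norm $O(N^{1/p})$. At each point of $\zz^d\cap[0,2^{j-1})^d$, at least $2^{-d}N$ components of the output have modulus $N^{-1/2}$.
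\end{itemize}
The norms of $T_\mm$ on $L^p(\ell^q)$ and $L^{p'}(\ell^{q'})$ agree, so the three exponents also occur with the opposite sign. Letting $N\to\infty$, we see that \eqref{vector} forces $a\ge\kappa(p,q)$.\qed

\appendix
\section{Proof of Proposition \ref{compare}}

Let $g=(I-\Delta)^{-s/2}h$, and let $B_1,\dots,B_n$ be disjoint balls of radius $\delta$. We first show that
\begin{equation}\label{oscsum}
\sum_{i=1}^n\osc(g,B_i)\lesssim\delta^{s-d/r}n^{1/r'}\|h\|_{L^r},\qquad r>d/s,
\end{equation}
and that the same holds for $r=d/s$ with $L^{r,1}$ in place of $L^r$.

The Bessel kernel $G_s$ satisfies $|\partial^\alpha G_s(x)|\lesssim|x|^{s-d-|\alpha|}$. Split $h$ into its parts on and off $2B_i$, and apply Taylor's formula to the potential of the second part. For suitable $x_i\in B_i$, the left side of \eqref{oscsum} is then at most $C\int|h|(\Theta_0+\Theta_1)$, where
\[
\Theta_0:=\sum_i|x_i-\cdot|^{s-d}\chi_{2B_i},\qquad\Theta_1:=\delta^{s-d}\sum_{\nu\ge1}2^{\nu(s-2d)}\sum_i\chi_{2^{\nu+1}B_i}.
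\]
The balls $2^{\nu+1}B_i$ have overlap $O(2^{\nu d})$, so $\|\sum_i\chi_{2^{\nu+1}B_i}\|_{L^{r'}}\lesssim2^{\nu d}(n\delta^d)^{1/r'}$. As $s<d$, we get $\|\Theta_1\|_{L^{r'}}\lesssim\delta^{s-d/r}n^{1/r'}$. The balls $2B_i$ have bounded overlap, so $\Theta_0$ obeys the same bound in $L^{r'}$ if $r>d/s$, and in $L^{r',\infty}$ if $r=d/s$. This proves \eqref{oscsum}.

Part (2) follows from the case $r=d/s$ and dilation invariance. If $g\in L^r_s$ is supported in a fixed ball and $r>d/s$, then for large $n$ only radii $\delta\lesssim n^{-1/d}$ matter, and \eqref{oscsum} gives $\omega_n(g)\lesssim n^{-s/d}\|g\|_{L^r_s}$. The multipliers in Theorem \ref{thmB} may be smoothly cut off to $\{|\xi|\le2^{k+1}\}$, so this justifies our remark about that theorem.

For (1), note that $m$ is bounded by the Sobolev embedding, so we may assume that $n$ is large. Let $R:=cn^{1/d}$, with $c$ so small that at most $n/2$ of the balls meet $B(0,R\delta)$. The other balls meet the support of $\wh{\phi_k}$ only if $2^k\gtrsim R\delta$. By \eqref{oscsum}, the oscillations of $m=\sum_km\wh{\phi_k}$ on these balls have sum at most
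\[
Cn^{1/r'}\sum_{2^k\gtrsim R\delta}(2^{-k}\delta)^{s-d/r}\lesssim n^{1-s/d}.
\]
So one of them is $O(n^{-s/d})$.

For (3), the functions $m\wh{\phi_k}$ have uniformly bounded $\rho$-variation on $\mathbb R$. Hence $\sum_i\osc(m\wh{\phi_k},B_i)^\rho\lesssim1$ for disjoint intervals $B_i$.

For (4), let $m^j$ be the sum of the terms with $2^j\le i<2^{j+1}$, and let $\Xi_j$ be the set of their centers. Then $|\partial^\alpha m^j|\lesssim2^{-ja}\dist(\cdot,\Xi_j)^{-|\alpha|}$ for $|\alpha|\le d$. Fix $a<b<1$ and $n$. From a family of disjoint balls of radius $\delta$, discard those within distance $(n/2^j)^{b/d}\delta$ of $\Xi_j$ for some $j$ with $2^j\le n$. This removes $O(\sum_{2^j\le n}2^j(n/2^j)^b)=O(n)$ balls. On each remaining ball, the oscillation of $m$ is at most
\[
C\sum_{2^j\le n}2^{-ja}(2^j/n)^b+C\sum_{2^j>n}2^{-ja}\lesssim n^{-a}.
\]
Thus $\omega_{Cn}(m)\lesssim n^{-a}$ for an integer $C$ independent of $n$, which proves (4).\qed

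\end{document}
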